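\documentclass[pre,fleqn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\vr}{{\bm r}}
\newcommand{\vx}{{\bm x}}
\newcommand{\vy}{{\bm y}}
\newcommand{\vk}{{\bm k}}
\newcommand{\vo}{{\bm o}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cI}{{\cal I}}
\newcommand{\FNH}{{\rm FNH}}
\newcommand{\DK}{{\rm DK}}

\begin{document}
\title{A nonperturbative comparison of glassy relaxation in the fluctuating hydrodynamics and in the Dean-Kawasaki equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-dimensional fluctuating nonlinear hydrodynamics is compared with the Dean-Kawasaki equation for the same free energy, without any loop expansion. The short-distance cutoff keeps momentum conservation, Galilean invariance and the fluctuation-dissipation relation. It is proved that the correlations involving the momentum decay, and that the two models have the same nonergodic parameter at every density and temperature. The main estimate holds in the thermodynamic limit. It bounds the hydrodynamic relaxation time by a constant times $\tau\ln^3\tau$, where $\tau$ is the Dean-Kawasaki relaxation time, and is optimal up to the logarithm.
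\end{abstract}
\maketitle

\section{Introduction}

The standard mode-coupling theory (SMCT) of supercooled liquids predicts an ergodic-nonergodic (ENE) transition, beyond which the normalized density correlation tends to a nonzero limit $f(\vk)$~\cite{gotze}. This nonergodic parameter is the same for inertial and for Brownian particles. Simulations show that the slow relaxation remains insensitive to the microscopic dynamics even where SMCT fails~\cite{gkb,sf}. One may therefore ask whether the insensitivity is an exact property.

The question has long been disputed for the fluctuating nonlinear hydrodynamics (FNH). Das and Mazenko~\cite{dm,dm2} argued that the nonlinear relation between momentum and velocity removes the transition. Schmitz, Dufty and De~\cite{sdd} found a similar mechanism in a model without Galilean invariance. Cates and Ramaswamy~\cite{cr} and Andreanov, Biroli and Lef\`evre~\cite{abl} objected to this conclusion. Kawasaki~\cite{kawasaki} eliminated the momentum adiabatically and arrived at the Dean-Kawasaki (DK) equation~\cite{dean}. This step is not controlled, since a conserved momentum is arbitrarily slow at long wavelengths.

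Our starting point is the paper of Nishino and Hayakawa~\cite{nh}. They treated FNH by an expansion compatible with the fluctuation-dissipation relation (FDR), and obtained the SMCT equation for $f(\vk)$, as Kim and Kawasaki~\cite{kk} had done for the DK equation. Their result rests on the truncation at one loop and on the assumed decay of the correlations involving the momentum. Later work showed how delicate such truncations are. Two one-loop schemes disagree on the existence of the transition in a toy model of FNH~\cite{yeo}. Kim, Kawasaki, Jacquin and van Wijland~\cite{kkjw} restored terms missing in Ref.~\cite{kk}, found no transition for the DK equation at one loop, and expected the same for FNH.

Rigorous comparisons of inertial and overdamped dynamics exist in the theory of hypocoercivity. Inertia reduces the global relaxation time at most to its square root~\cite{el}, and upper bounds are given in Refs.~\cite{dms,clw,bfls,fll}. These upper bounds require a spectral gap for the friction and another for the overdamped dynamics. Both gaps vanish in a large system which conserves mass and momentum. Weak Poincar\'e inequalities can replace the gaps~\cite{gw}, but they presuppose the ergodicity which is in question here.

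In this paper we remove both the truncation and the assumption of Ref.~\cite{nh}. For the time-averaged correlation $\bar G$ of any local observable of the density, we prove
\begin{equation}\label{intro}
\bar G_\DK(t^2)\le\bar G_\FNH(t)\le\bar G_\DK(s)+O(1/s),\qquad s=\frac{t}{K\ln^3t},
\end{equation}
in the thermodynamic limit. Neither weak coupling nor ergodicity is assumed. The first inequality is an elementary version of the square-root bound of Ref.~\cite{el}. The second is our main result, and to our knowledge it is new. It says that momentum conservation can neither arrest a liquid which relaxes under Brownian dynamics, nor slow it by more than a logarithmic factor.

Section~\ref{sModel} defines FNH with a cutoff. Section~\ref{sBounds} derives variational inequalities and a bound on the hydrodynamic mobility, which controls the momentum correlations. Section~\ref{sMain} proves Eq.~\eqref{intro} and treats the long time limit. Section~\ref{sDis} compares the results with earlier theories and states their limitations. Appendices~\ref{aV}, \ref{aStat} and \ref{aId} contain the elimination of the velocity field, the equal-time estimates and a weighted identity. Appendix~\ref{aGas} shows that both powers of $t$ in Eq.~\eqref{intro} are optimal.

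\section{Fluctuating nonlinear hydrodynamics with a cutoff}\label{sModel}

We set the particle mass and the temperature to unity. The equations studied in Ref.~\cite{nh} are
\begin{align}
&\partial_t\rho=-\nabla\cdot{\bm g},\qquad
\partial_t{\bm g}=-\rho\nabla\frac{\delta F_U}{\delta\rho}-\nabla\cdot\frac{{\bm g}{\bm g}}{\rho}-L{\bm V}+{\bm\eta},\qquad {\bm g}=\rho{\bm V},\label{fnh}\\
&F_U=\int d\vr\,\rho\left(\ln\frac{\rho}{n}-1\right)-\frac12\int d\vr d\vr'\,c(\vr-\vr')\delta\rho(\vr)\delta\rho(\vr').\label{ry}
\end{align}
Here $n$ is the mean density, and $L=-\mu_0(\nabla^2+\nabla\nabla/3)-\zeta_0\nabla\nabla$ with $\mu_0>0$ and $\zeta_0\ge0$. The Gaussian white noise ${\bm\eta}$ has covariance $2L$. We regard $c$ as a given interaction kernel.

These equations have no meaning without a short-distance cutoff. Because the dispute concerns the conservation laws, we choose a Lagrangian cutoff which respects them. In a periodic cube of integer side $\ell$ we put $N=n\ell^3$ mass points, and write $\rho=\sum_i\delta(\vr-\vr_i)$ and ${\bm g}=\sum_i{\bm v}_i\delta(\vr-\vr_i)$. The points obey
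\begin{equation}\label{newton}
\dot\vr_i={\bm v}_i,\qquad \dot{\bm v}_i=-\nabla_iU+{\bm f}_i,\qquad U=-\sum_{i<j}c(\vr_i-\vr_j).
\end{equation}
This gives the continuity equation, the convection and the interaction force of Eq.~\eqref{fnh}. The ideal part of $F_U$ is now the entropy of the points, and its pressure is contained in the convective term~\cite{ny,dy}.

Let $W$ be the smoothing kernel with Fourier transform $e^{-q^2/2}$. Its width is our unit of length. The forces ${\bm f}_i$ and the field ${\bm V}$ are determined by
\begin{align}
&\sum_i{\bm f}_iW(\vr-\vr_i)=-L{\bm V}+{\bm\eta},\label{visc}\\
&{\bm f}_i=-\gamma\left[{\bm v}_i-(W*{\bm V})(\vr_i)\right]+{\bm b}_i,\label{constraint}
\end{align}
where the ${\bm b}_i$ are independent white noises of strength $2\gamma$. Equation~\eqref{visc} says that the smoothed dissipative force is exactly that of Eq.~\eqref{fnh}. Equation~\eqref{constraint} imposes ${\bm g}=\rho{\bm V}$ with an arbitrary finite stiffness $\gamma>0$, as in frictional particle-fluid couplings~\cite{ad}. The model conserves mass and momentum and is Galilean invariant. From now on, FNH means Eqs.~\eqref{newton}--\eqref{constraint}.

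We collect the positions and velocities in $3N$-vectors $r$ and $v$. Elimination of ${\bm V}$ (Appendix~\ref{aV}) gives
\begin{align}
&\dot r=v,\qquad \dot v=-\nabla U-\Gamma(r)v+\sqrt{2\Gamma(r)}\,\dot{\cal B},\label{sde}\\
&v\cdot\Gamma v=\min_{\bm V}\Bigl\{\int d\vr\,{\bm V}\cdot L{\bm V}+\gamma\sum_i|{\bm v}_i-(W*{\bm V})(\vr_i)|^2\Bigr\},\label{Gamma}
\end{align}
where ${\cal B}$ is a standard Wiener process. Thus FDR holds, and $e^{-U-|v|^2/2}$ is the equilibrium weight. We have $0\le\Gamma\le\gamma$, and the kernel of $\Gamma$ consists of the uniform velocities. We denote the equilibrium average by $\av{\cdot}$, and put $\|X\|_p=\av{|X|^p}^{1/p}$ and $\|X\|=\|X\|_2$.

The DK equation with the free energy \eqref{ry} and unit diffusion constant is the equation for the density of the Brownian particles $\dot r=-\nabla U+\sqrt2\,\dot{\cal B}$~\cite{dean,klr}. Its generator is $-H$, where
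\begin{equation}
H=-\nabla^2+\nabla U\cdot\nabla=\nabla^*\nabla,
\end{equation}
and the star denotes the adjoint with respect to $\av{\cdot}$.

We assume that $c$ is smooth and even, and vanishes for $|\vr|>r_c$, with $\ell>2r_c$. We also assume that either $c=0$, or $c$ is superstable:
\begin{equation}\label{stable}
-\iint c(\vr-\vr')\,\nu(d\vr)\nu(d\vr')\ge a_0\sum_\vx\nu_\vx^2
\end{equation}
for every nonnegative measure $\nu$, with $a_0>0$ independent of $\ell$. Here $\nu_\vx$ is the mass in the unit cell at the lattice point $\vx$. This condition excludes collapse. It holds, for example, if $-c$ is the sum of a positive-definite function and a continuous nonnegative function which is positive at the origin.

The letter $C$ denotes constants which depend only on $n$, $r_c$, $a_0$ and bounds on $c$ and its first two derivatives. They do not depend on $\ell$, on time or on the friction. They stay bounded on compact ranges of density and temperature, whatever transitions occur there.

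An observable is a smooth function $A(r)$ together with a center $\vo$, which is either the origin or $\vr_1$. To measure its locality we use a smooth periodic substitute for $1+|\vr|$,
\begin{equation}
R(\vr)=\Bigl[1+\sum_{\alpha=1}^3\frac{\ell^2}{\pi^2}\sin^2\frac{\pi r_\alpha}{\ell}\Bigr]^{1/2}.
\end{equation}
It satisfies $|\nabla R|\le1$ and $R(\vx+\vy)\le R(\vx)+R(\vy)$. We write $R_j=R(\vr_j-\vo)$ and $R_{ij}=R(\vr_i-\vr_j)$. For a $3N$-vector $\phi=(\phi_1,\dots,\phi_N)$, the symbol $R\phi$ means $(R_j\phi_j)_j$. The size of $A$ is
\begin{equation}
[A]=\|A\|_6+\|R^2\nabla A\|.
\end{equation}
The main examples are
\begin{equation}\label{examples}
A=\int d\vr\,\varphi(\vr)\delta\rho(\vr)\quad(\vo=0),\qquad\qquad A=\cos\vk\cdot\vr_1\quad(\vo=\vr_1),
\end{equation}
with $\varphi$ smooth and compactly supported. The first gives the density correlation $G_{\rho\rho}(\vk,t)$ integrated against $|\varphi(\vk)|^2$. The second gives the self-intermediate scattering function. For both, $[A]$ and $\|R\nabla A\|_4$ are bounded uniformly in $\ell$, by Eq.~\eqref{expmom} below.

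For each dynamics we define
\begin{equation}
G(t)=\av{A(t)A(0)},\qquad \bar G(t)=\frac1t\int_0^\infty dt'\,e^{-t'/t}G(t').
\end{equation}

\section{The construction of nonperturbative bounds}\label{sBounds}

\subsection{Time reversal and variational inequalities}

The generator of Eq.~\eqref{sde} is $\cL=\cS+\cA$, where
\begin{equation}
\cA=v\cdot\nabla-\nabla U\cdot\nabla_v,\qquad \cS=(\nabla_v-v)\cdot\Gamma\nabla_v .
\end{equation}
The operator $\cA$ is antisymmetric, and $\cS$ is symmetric and nonpositive. The semigroup $e^{t\cL}$ is a contraction in $L^2$. Its adjoint is obtained by $v\to-v$ and has the generator $\cL^*=\cS-\cA$.

Our trial functions are smooth in $r$ and polynomial in $v$. They lie in the domains of $\cL$ and $\cL^*$. At fixed $r$, $\cS$ preserves the degree of Hermite polynomials in $v$, so $(z-\cS)^{-1}$ maps trial functions to trial functions. With $z=1/t$ we put
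\begin{equation}
\|X\|_\pm^2=\av{X(z-\cS)^{\pm1}X},\qquad \Phi(X)=\av{X(z-\cL)^{-1}X}.
\end{equation}
Then $\bar G_\FNH(t)=z\Phi(A)$. The quadratic form $\Phi$ is nonnegative, and hence convex. It satisfies $\Phi((z-\cL)X)=\Phi((z-\cL^*)X)=\|X\|_+^2$.

For any trial functions $h$ and $\Psi$,
\begin{equation}\label{var}
2\av{Ah}-\|h\|_+^2-\|\cA h\|_-^2\ \le\ \Phi(A)\ \le\ \|A+\cA\Psi\|_-^2+\|\Psi\|_+^2 .
\end{equation}
These inequalities are standard~\cite{klo}, and we recall the proofs. For the upper one, let $Y=(z-\cS)^{-1}(A+\cA\Psi)$. Then
\[
2A=(z-\cL)(Y+\Psi)+(z-\cL^*)(Y-\Psi),
\]
and convexity gives $\Phi(A)\le\|Y\|_+^2+\|\Psi\|_+^2$. For the lower one, let $Y=(z-\cS)^{-1}\cA h$ and $X=(z-\cL)(h+Y)=(z-\cL^*)(h-Y)$. Then
\[
0\le\Phi(A-X)=\Phi(A)-2\av{Ah}+\|h\|_+^2+\|Y\|_+^2 .
\]

\subsection{An exact bound on the mobility}

Momentum conservation makes the mobility $(z+\Gamma)^{-1}$ as large as $1/z$ on spatially extended forces. We now show that it remains bounded on localized forces. Put $\kappa=\gamma^{-1}+\mu_0^{-1}$. Appendix~\ref{aV} gives the Oseen-type estimate
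\begin{equation}\label{oseen}
\phi\cdot(z+\Gamma)^{-1}\phi\le C\kappa\sum_{i,l}\frac{|\phi_i||\phi_l|}{R_{il}}\qquad\text{if }\sum_i\phi_i=0 .
\end{equation}
We measure the crowding around a point $\vy$ by
\begin{equation}\label{Z}
Z(\vy)=1+\max_\vx\sum_l\frac{R(\vx-\vy)^{1/2}}{R(\vr_l-\vx)\,R(\vr_l-\vy)^{5/2}},
\end{equation}
where $\vx$ runs over the whole box. The choice $\vx=\vy$ shows that at most $CZ(\vy)$ points lie within distance $r_c$ of $\vy$. If $\vy$ and all the $\vr_l$ move by at most $\delta$, then $\ln Z(\vy)$ changes by at most $7\delta$. Appendix~\ref{aStat} proves that
\begin{equation}\label{tail}
{\rm Prob}\{Z(\vo+\vx)>\Lambda\}\le Ce^{-\Lambda/C}\qquad\text{for all }\vx\text{ and }\Lambda>0 .
\end{equation}

Let $d_i=R(\vr_i-\vy)$ and $M(\phi)=\sum_id_i^2|\phi_i|^2$. The inequality
\[
2|\phi_i||\phi_l|\le(d_i/d_l)^{5/2}|\phi_i|^2+(d_l/d_i)^{5/2}|\phi_l|^2
\]
and Eq.~\eqref{Z} with $\vx=\vr_i$ give a discrete Hardy inequality,
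\begin{equation}\label{schur}
\sum_{i,l}\frac{|\phi_i||\phi_l|}{R_{il}}\le Z(\vy)M(\phi).
\end{equation}
For a general $\phi$, let $\bar\phi=N^{-1}\sum_i\phi_i$. Since $R\le C\ell$, Eq.~\eqref{schur} implies $N^2|\bar\phi|^2\le C\ell ZM(\phi)$. The uniform part of $\phi$ therefore contributes $N|\bar\phi|^2/z\le CZM(\phi)/(z\ell^2)$ to the mobility. The remainder satisfies
\[
M(\phi-\bar\phi)\le2M(\phi)+CN\ell^2|\bar\phi|^2\le CZM(\phi).
\]
We apply Eqs.~\eqref{oseen} and \eqref{schur} to this remainder. For every configuration, every $\vy$ and every $\phi$ we obtain
\begin{equation}\label{hardy}
\phi\cdot(z+\Gamma)^{-1}\phi\le C\Bigl(\kappa+\frac1{z\ell^2}\Bigr)Z(\vy)^2\sum_iR(\vr_i-\vy)^2|\phi_i|^2 .
\end{equation}

\subsection{The correlations involving the momentum}

Let $B=\phi(r)\cdot v$. Since $\cS B=-(\Gamma\phi)\cdot v$, we have $\|B\|_-^2=\av{\phi\cdot(z+\Gamma)^{-1}\phi}$.

On the domain of $\cL$, consider the symmetric part of the bilinear form $\av{X(z-\cL)X'}$. It is nonnegative, and its value on the pair $(z-\cS)^{-1}B$ and $X$ is $\av{BX}$. For $X_t=e^{t\cL}X$, the Schwarz inequality thus gives
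\[
e^{-2zt}\av{BX_t}^2\le\|B\|_-^2\,e^{-2zt}\av{X_t(z-\cL)X_t}=-\frac12\|B\|_-^2\,\frac{d}{dt}\left(e^{-2zt}\|X_t\|^2\right),
\]
where $z>0$ is held fixed. We integrate over $t$ and use Eqs.~\eqref{hardy} and \eqref{tail} with $\vy=\vo$. The result is
\begin{equation}\label{mom}
\int_0^\infty dt\,e^{-2zt}\av{X(t)B(0)}^2\le C\Bigl(\kappa+\frac1{z\ell^2}\Bigr)\|R\phi\|_4^2\,\|X\|^2 .
\end{equation}
By continuity, it holds for every square-integrable $X(r,v)$.

\section{Comparison with the Dean-Kawasaki equation}\label{sMain}

\subsection{The trial functions}

We normalize $[A]=1$. For $\lambda=1/s>0$ we introduce the smooth functions
\begin{equation}
u=(\lambda+H)^{-1}A,\qquad w=\nabla u .
\end{equation}
The DK correlation is then
\begin{equation}\label{GDK}
\bar G_\DK(s)=\lambda\av{Au}=\lambda^2\|u\|^2+\lambda\|w\|^2 .
\end{equation}
For the lower bound we take $\lambda=z^2$ and $h=zu$ in Eq.~\eqref{var}. Since $\|h\|_+^2=z^3\|u\|^2$ and $\|\cA h\|_-^2\le z\|w\|^2$, we find
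\begin{equation}\label{lower}
\bar G_\FNH(t)\ge\bar G_\DK(t^2).
\end{equation}

For the upper bound we assume $1\le s\le t$ and $2\le t\le\ell^2$. We take $\Psi=w\cdot v$, a choice familiar from the Langevin equation~\cite{hp,dms}. Let $a,b$ label the $3N$ coordinates, and let $u_{ab}=\partial_a\partial_bu$. Then $\cA\Psi=-Hu+Q$, so that
\begin{equation}
A+\cA\Psi=\lambda u+Q,\qquad Q=\sum_{a,b}u_{ab}(v_av_b-\delta_{ab}).
\end{equation}
The two terms have different Hermite degrees. Using also $\Gamma\le\gamma$, we obtain from Eq.~\eqref{var}
\begin{equation}\label{step1}
\bar G_\FNH(t)\le\lambda^2\|u\|^2+z(z+\gamma)\|w\|^2+z\|Q\|_-^2 .
\end{equation}
In a basis which diagonalizes $\Gamma(r)$, with eigenvalues $\gamma_a$, the velocity average of $Q(z-\cS)^{-1}Q$ is $2\sum_{a,b}u_{ab}^2/(z+\gamma_a+\gamma_b)$. We drop $\gamma_b$ and return to the original basis:
\begin{equation}\label{Q1}
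\|Q\|_-^2\le2\sum_b\av{\nabla w_b\cdot(z+\Gamma)^{-1}\nabla w_b}.
\end{equation}

The difficulty is that $u$ may depend on a region which grows with $s$, while $\Gamma$ is small on extended vectors. We therefore apply Eq.~\eqref{hardy} around the point $\vr_j$ to which $b$ belongs, rather than around $\vo$. Only the distance between the two derivatives in $u_{ab}$ then enters, and it can be controlled regardless of the size of the region.

\subsection{The range of the second derivatives}

Put $Z_j=Z(\vr_j)$ and
\begin{equation}
J=\Bigl\langle\sum_jZ_j|w_j|^2\Bigr\rangle\ge\|w\|^2,\qquad
J(\Lambda)=\Bigl\langle\sum_{j:\,Z_j>\Lambda}Z_j|w_j|^2\Bigr\rangle .
\end{equation}
Both are finite in a finite box. The point $j$ has at most $CZ_j$ neighbors. Hence, for any $\phi$, the Hessian $U_{ab}$ obeys
\begin{equation}\label{hess}
\sum_{a,b}|U_{ab}||\phi_a||\phi_b|\le C\sum_jZ_j|\phi_j|^2 .
\end{equation}

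Let $\theta_1(r),\dots,\theta_N(r)$ be Lipschitz functions. We write $\theta_a=\theta_j$ if $a$ belongs to the point $j$, and set $\xi_a=\theta_aw_a$. Define
\begin{equation}\label{E}
E[\theta]=\Bigl\langle\sum_a\theta_a^2w_a\partial_aA+\sum_a|\nabla\theta_a|^2w_a^2-\frac12\sum_{a,b}(\theta_a-\theta_b)^2U_{ab}w_aw_b\Bigr\rangle .
\end{equation}
Appendix~\ref{aId} derives two exact expressions for this quantity:
\begin{align}
E[\theta]&=\lambda\|\xi\|^2+\|\nabla\xi\|^2+\sum_{a,b}\av{U_{ab}\xi_a\xi_b},\label{id1}\\
E[\theta]&=\lambda\|\xi\|^2+\|\nabla^*\xi\|^2+\frac12\sum_{a,b}\|\partial_a\xi_b-\partial_b\xi_a\|^2 .\label{id2}
\end{align}
We use three choices of $\theta$.

First, let $\theta_j=1$. Equations~\eqref{id1} and \eqref{hess} give
\begin{equation}\label{est1}
\|\nabla w\|^2\le C(J+1).
\end{equation}

Second, let $\chi(\vr)\in\mathbb R^6$ have the components $(\ell/2\pi)\sin(2\pi r_\alpha/\ell)$ and $(\ell/2\pi)[\cos(2\pi r_\alpha/\ell)-1]$. We take $\theta^p_j=\chi^p(\vr_j-\vo)$ for $p=1,\dots,6$. Then
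\[
\sum_p(\theta_j^p)^2=R_j^2-1,\qquad \sum_p(\theta_i^p-\theta_j^p)^2=R_{ij}^2-1,\qquad \sum_p|\nabla\theta_j^p|^2\le6 .
\]
After summation over $p$, the first term of Eq.~\eqref{E} is at most $\|w\|\,\|R^2\nabla A\|$. In the last term only pairs with $R_{ij}\le C$ occur. Thus $\sum_pE[\theta^p]\le C(J+1)$. Because $w$ is a gradient, we also have
\begin{equation}
\partial_a\xi_b-\partial_b\xi_a=(\theta_b-\theta_a)u_{ab}+w_b\partial_a\theta_b-w_a\partial_b\theta_a .
\end{equation}
The last two terms have total mean square at most $C\|w\|^2$. Every term in Eq.~\eqref{id2} is nonnegative. Together with Eq.~\eqref{est1} and $\lambda\le1$, this gives the central estimate
\begin{equation}\label{est2}
\lambda\|Rw\|^2+\Bigl\langle\sum_{i,j}R_{ij}^2|\nabla_iw_j|^2\Bigr\rangle\le C(J+1).
\end{equation}
The weight $R_{ij}^2$ has cost no power of $s$.

Third, let $\theta_j=\min\{1,\max\{0,1+\ln(Z_j/\Lambda)\}\}$. Then $|\nabla\theta_j|\le7$, $\theta_j=1$ for $Z_j\ge\Lambda$, and $\theta_j=0$ for $Z_j\le\Lambda/e$. Interacting points have $Z_i\le CZ_j$. Hence every term of Eq.~\eqref{E} involves only points with $Z_j>\Lambda/C_0$, for a constant $C_0>e$. Equations~\eqref{id1} and \eqref{hess} give
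\begin{equation}\label{est3}
\Bigl\langle\sum_{j:\,Z_j>\Lambda}|\nabla w_j|^2\Bigr\rangle\le J(\Lambda/C_0)^{1/2}+CJ(\Lambda/C_0).
\end{equation}

\subsection{The crowded regions}

Crowded regions are rare, but we must exclude that $w$ is concentrated on them. For this we need a moment of $w$ above the second. The Brownian semigroup contracts $L^6$, so $\|u\|_6\le s$. The spectral theorem gives $\|Hu\|\le1$. Integration by parts and H\"older's inequality yield
\[
\av{|w|^3}=\av{u\left(|w|Hu-w\cdot\nabla|w|\right)}\le\|u\|_6\|w\|_3\left(\|Hu\|+\|\nabla w\|\right).
\]
By Eq.~\eqref{est1}, it follows that $\|w\|_3^2\le Cs(J+1)$.

Let $Y_\Lambda$ be the maximum of $Z_j/R_j$ over the points with $Z_j>\Lambda$, or zero if there are none. Every $\vr_j$ lies within distance $\sqrt3$ of $\vo+\vx$ for some lattice point $\vx$. Equation~\eqref{tail} therefore gives
\[
\av{Y_\Lambda^6}\le C\sum_\vx R(\vx)^{-6}\av{Z(\vo+\vx)^6\,{\bf 1}\{Z(\vo+\vx)>\Lambda/C\}}\le Ce^{-\Lambda/C}.
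\]
Using Eq.~\eqref{est2} for $\|Rw\|$, we find
\begin{equation}
J(\Lambda)\le\av{Y_\Lambda|w||Rw|}\le\|Y_\Lambda\|_6\|w\|_3\|Rw\|\le Cs\,e^{-\Lambda/C}(J+1).
\end{equation}
We now fix $\Lambda=C_1\ln t\ge1$. Since $s\le t$ and $t\ge2$, the constant $C_1$ can be chosen so that
\begin{equation}\label{rare}
J(\Lambda)\le J(\Lambda/C_0)\le t^{-2}(J+1).
\end{equation}
The inequality $J\le\Lambda\|w\|^2+J(\Lambda)$ then closes the estimates:
\begin{equation}\label{close}
J+1\le2\Lambda(\|w\|^2+1).
\end{equation}

We return to Eq.~\eqref{Q1}. If $b$ belongs to a point with $Z_j\le\Lambda$, we use Eq.~\eqref{hardy} with $\vy=\vr_j$ and $z\ell^2\ge1$, followed by Eq.~\eqref{est2}. These terms contribute at most $C(\kappa+1)\Lambda^2(J+1)$. For the other points we use $(z+\Gamma)^{-1}\le t$. By Eqs.~\eqref{est3} and \eqref{rare}, they contribute at most $C(J+1)$. With Eq.~\eqref{close} we reach
\begin{equation}
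\|Q\|_-^2\le C(\kappa+1)(\ln t)^3(\|w\|^2+1).
\end{equation}
Equation~\eqref{step1} now becomes
\begin{equation}
\bar G_\FNH(t)\le\lambda^2\|u\|^2+\frac{K\ln^3t}{t}(\|w\|^2+1),\qquad K=C\Bigl(\gamma+\frac1\gamma+\frac1{\mu_0}\Bigr).
\end{equation}
We take $K\ge4$, so that the choice $\lambda=K\ln^3t/t$ respects $s\le t$. With this choice the right-hand side is Eq.~\eqref{GDK} plus $\lambda$. Restoring $[A]$ and recalling Eq.~\eqref{lower}, we have proved the main result.

\medskip
\noindent{\bf Theorem 1.} {\it Under the assumptions of Sec.~\ref{sModel}, let $2\le t\le\ell^2$ and $s=t/(K\ln^3t)\ge1$. Then every observable $A$ satisfies}
\begin{equation}\label{main}
\bar G_\DK(t^2)\ \le\ \bar G_\FNH(t)\ \le\ \bar G_\DK(s)+\frac{[A]^2}{s}.
\end{equation}

\subsection{The long time limit}

Let $A$ be one of the observables \eqref{examples}. We have $|\partial_tG_\FNH|\le\|A\|\|\nabla A\|$ and $|\partial_tG_\DK|\le\|\nabla A\|^2$. Both correlations therefore converge along subsequences as $\ell\to\infty$. We take any common subsequence. Equation~\eqref{main} then holds for all large $t$, with $[A]$ denoting a bound uniform in $\ell$.

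Let $B=\int d\vr\,\varphi\,g_\alpha$, and let $X$ be bounded in $L^2$ uniformly in $\ell$. We send $\ell\to\infty$ and then $z\to0$ in Eq.~\eqref{mom}. This shows that any limit of $\av{X(t)B(0)}$ is square integrable in time. It is also Lipschitz, because $\|\cL^*B\|$ is bounded by Eq.~\eqref{expmom} and $\Gamma\le\gamma$. Hence it tends to zero. Time reversal gives the same conclusion for $\av{B(t)X(0)}$.

Next, $\partial_tG_\FNH(t)=-\av{A(t)B(0)}$ with $B=v\cdot\nabla A$, so this derivative is square integrable by Eq.~\eqref{mom}. As a stationary autocorrelation, $G_\FNH$ is the Fourier transform of a finite positive measure $\sigma(d\omega)$. By Plancherel's theorem, $\omega\sigma(d\omega)$ has an $L^2$ density. Thus $\sigma$ is absolutely continuous apart from an atom at $\omega=0$. The Riemann-Lebesgue lemma shows that $G_\FNH(t)$ converges as $t\to\infty$. The function $G_\DK(t)$ converges because it is decreasing and nonnegative. Each $\bar G$ has the same limit as its $G$, and Eq.~\eqref{main} identifies the two limits.

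Finally, let $\tau(\epsilon)$ be the time after which $\bar G$ stays at or below $\epsilon$. For $\tau\ge1$, the condition $t\ge CK\tau\ln^3(K\tau)$ implies $t/(K\ln^3t)\ge\tau$. Equation~\eqref{main} therefore bounds the relaxation times, and we obtain the following.

\medskip
\noindent{\bf Theorem 2.} {\it In the thermodynamic limit, at every density and for every $c$ allowed in Sec.~\ref{sModel}, the following statements hold.

(i) The correlations involving the smeared momentum density are square integrable in time and tend to zero.

(ii) For the observables \eqref{examples}, the long time limits exist and
\begin{equation}\label{equal}
\lim_{t\to\infty}G_\FNH(t)=\lim_{t\to\infty}G_\DK(t).
\end{equation}

(iii) With $\tau=\max\{1,\tau_\DK(\epsilon)\}$,}
\begin{equation}\label{times}
\tau_\FNH(\epsilon)\ge\tau_\DK(\epsilon)^{1/2},\qquad
\tau_\FNH\bigl(\epsilon+[A]^2/\tau\bigr)\le CK\tau\ln^3(K\tau).
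\end{equation}

For the first observable in Eq.~\eqref{examples}, the limit \eqref{equal} is $n\int d\vk\,(2\pi)^{-3}|\varphi(\vk)|^2S(\vk)f(\vk)$, where $S(\vk)$ is the static structure factor. Since $\varphi$ is arbitrary, the measures $S(\vk)f(\vk)d\vk$ of the two models coincide. In this sense,
\begin{equation}\label{ff}
f_\FNH(\vk)=f_\DK(\vk).
\end{equation}
In particular, $f_\FNH$ does not depend on $\mu_0$, $\zeta_0$, $\gamma$ or the width of $W$.

\section{Discussion and Conclusion}\label{sDis}

\subsection{Discussion}

Table~\ref{tab} places these results among the earlier ones.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{llll}
paper & model & basis of the argument & nonergodic parameter\\
\hline
Das and Mazenko~\cite{dm2} & FNH & assumed behavior of the self-energies & $0$\\
Kim and Kawasaki~\cite{kk} & DK & one loop & $f_{\rm SMCT}$\\
Nishino and Hayakawa~\cite{nh} & FNH & one loop, momentum decay assumed & $f_{\rm SMCT}$\\
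Kim {\it et al.}~\cite{kkjw} & DK & one loop, missing terms restored & $0$\\
This work & FNH with cutoff & exact, momentum decay proved & $f_\DK$
\end{tabular}
\end{ruledtabular}
\caption{Results for the long time limit of the density correlation.}\label{tab}
\end{table}

First, the assumption of Nishino and Hayakawa on the momentum is a property of the exact dynamics, even in a nonergodic state. Their agreement between FNH and the DK equation is also exact, although the common value need not be that of SMCT.

Second, the conclusion $f=0$ of Das and Mazenko holds in our model if and only if it holds for Brownian particles with the same interaction. The coupling to currents thus cannot restore an ergodicity which the Brownian system lacks. This supports the view of Ref.~\cite{cr}. Conversely, if the DK equation has no transition, as proposed in Ref.~\cite{kkjw}, then FNH has none either. This converse is what requires our upper bound.

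Third, Ref.~\cite{nh} attributed the ergodicity found in Ref.~\cite{sdd} to the loss of Galilean invariance. Our estimates use only Eq.~\eqref{hardy} and $0\le\Gamma\le\gamma$. These also hold for the Langevin friction $\Gamma=\gamma$. Breaking momentum conservation and Galilean invariance in this way therefore leaves $f(\vk)$ unchanged.

Fourth, Theorem~1 remains informative when there is no sharp transition. The constant $K$ stays bounded on compact ranges of density and temperature, however large the relaxation time becomes there. In contrast to Refs.~\cite{dms,clw,bfls,fll}, the bound compares one observable in the two dynamics and involves no spectral gap. Appendix~\ref{aGas} shows that the power of $\tau$ cannot be improved in either inequality of Eq.~\eqref{times}. We do not know whether the logarithm, which comes from crowded regions, is necessary.

The results have definite limits. They concern the cutoff of Sec.~\ref{sModel}, isothermal dynamics and smooth interactions of finite range. Other cutoffs and the Newtonian case $\mu_0=\zeta_0=0$ are not covered. The comparison at finite times concerns time-averaged correlations. We have not decided whether $f(\vk)$ vanishes for a given $c$. We have shown that this is entirely a question about Brownian particles.

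\subsection{Conclusion}

We have compared FNH with the DK equation without a loop expansion or an adiabatic elimination. The momentum correlations decay, and the two nonergodic parameters are equal. The relaxation time of FNH lies between $\tau^{1/2}$ and a constant times $\tau\ln^3\tau$, in the sense of Eq.~\eqref{times}. The two models therefore have an ENE transition at the same state points or not at all. An extension of SMCT which gives them different long time limits cannot be exact.

\appendix

\section{Elimination of the velocity field}\label{aV}

Let $(\cI{\bm V})_i=(W*{\bm V})(\vr_i)$, and let $\cI^T$ be its transpose. Equations~\eqref{visc} and \eqref{constraint} read $\cI^Tf=-L{\bm V}+{\bm\eta}$ and $f=-\gamma(v-\cI{\bm V})+b$. The operator $P=(L+\gamma\cI^T\cI)^{-1}$ exists, because $L$ vanishes only on constant fields and $\cI$ does not annihilate them. With $D=\gamma\cI P\cI^T$, the solution is
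\begin{equation}
f=-\Gamma v+(1-D)b+\gamma\cI P{\bm\eta},\qquad \Gamma=\gamma(1-D).
\end{equation}
This $\Gamma$ is the minimum in Eq.~\eqref{Gamma}. From $PLP=P-\gamma P\cI^T\cI P$, the covariance of the noise is $2\gamma(1-D)^2+2\gamma(D-D^2)=2\Gamma$. This proves Eq.~\eqref{sde}. The matrix $\Gamma(r)$ is smooth and has constant rank, so its square root is smooth.

Now let $\sum_i\phi_i=0$. We have $\phi\cdot(z+\Gamma)^{-1}\phi\le\sup_v(2\phi\cdot v-v\cdot\Gamma v)$. We insert Eq.~\eqref{Gamma} and maximize over $v-\cI{\bm V}$ and ${\bm V}$ separately. The constant mode of ${\bm V}$ drops out. Since $L\ge-\mu_0\nabla^2$, we obtain
\begin{equation}
\phi\cdot(z+\Gamma)^{-1}\phi\le\frac{|\phi|^2}{\gamma}+\frac1{\mu_0}\sum_{i,l}\phi_i\cdot\phi_l\,O(\vr_i-\vr_l),\qquad
O(\vr)=\frac1{\ell^3}\sum_{{\bm q}\ne0}\frac{e^{-q^2+i{\bm q}\cdot\vr}}{q^2}.
\end{equation}
In terms of the periodic heat kernel $p_\sigma$, we have $O(\vr)=\int_1^\infty d\sigma\,[p_\sigma(\vr)-\ell^{-3}]$. For $\sigma\le\ell^2$ we use $p_\sigma(\vr)\le C\sigma^{-3/2}e^{-|\vr|^2/C\sigma}$, with $|\vr|$ the periodic distance. For $\sigma\ge\ell^2$ we use $|p_\sigma-\ell^{-3}|\le C\ell^{-3}e^{-\sigma/\ell^2}$. Integration gives $|O(\vr)|\le C/R(\vr)$, which proves Eq.~\eqref{oseen}.

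\section{Some bounds on equal-time fluctuations}\label{aStat}

Let $N_\vx$ be the number of points in the cell $\vx$. We first show that
\begin{equation}\label{expmom}
\Bigl\langle\exp\sum_\vx\psi_\vx N_\vx\Bigr\rangle\le\exp\Bigl(C\sum_\vx\psi_\vx\Bigr)\qquad\text{whenever }0\le\psi_\vx\le1 .
\end{equation}
This is a bound of the type introduced by Ruelle~\cite{ruelle}. We give a direct proof for the canonical ensemble.

Let $\av{\cdot}_\alpha$ be the average with the additional weight $\exp(\alpha\sum\psi_\vx N_\vx)$, where $0\le\alpha\le1$. The logarithm of the left-hand side of Eq.~\eqref{expmom} is $\int_0^1d\alpha\sum_\vx\psi_\vx\av{N_\vx}_\alpha$. It suffices to prove $\av{N_\vx}_\alpha\le C$.

Put $E_i=-\sum_{j\ne i}c(\vr_i-\vr_j)$ and $E_0=n\int d\vr\,|c|$. By Jensen's inequality, $\int d\vr_i\,e^{-E_i}\ge\ell^3e^{-E_0}$. The conditional density of $\vr_i$, given the other points, is thus at most $\ell^{-3}e^{1+E_0-E_i}$. This settles the case $c=0$.

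Otherwise, fix a cell $\vx_0$, and let $h(\vr)=e^{-\varepsilon R(\vr-\vx_0)}$ and $h_i=h(\vr_i)$, with $0<\varepsilon\le1$. Since $y\le e^y$, the bound on the conditional density gives
\begin{equation}\label{B2}
\Bigl\langle\sum_ih_i^2(E_i-E_0)\Bigr\rangle_\alpha\le en\int d\vr\,h^2\le C\varepsilon^{-3}.
\end{equation}
Write $c_{ij}=c(\vr_i-\vr_j)$ and $\Sigma=\sum_\vx h(\vx)^2N_\vx^2$. Interacting pairs have $|h_i-h_j|\le C\varepsilon h_i$. Equation~\eqref{stable}, applied to $\nu=\sum_ih_i\delta_{\vr_i}$, gives
\begin{align}
\sum_ih_i^2E_i&=-\sum_{i,j}h_ih_jc_{ij}+c(0)\sum_ih_i^2-\frac12\sum_{i,j}(h_i-h_j)^2c_{ij}\nonumber\\
&\ge(C^{-1}-C\varepsilon^2)\Sigma-C\sum_ih_i^2 .
\end{align}
We fix $\varepsilon$ so small that the coefficient of $\Sigma$ is positive. The Schwarz inequality gives $\sum_ih_i^2\le C\Sigma^{1/2}$. Equation~\eqref{B2} then yields $\av{\Sigma}_\alpha\le C+C\av{\Sigma}_\alpha^{1/2}$. Hence $\av{\Sigma}_\alpha\le C$ and $\av{N_{\vx_0}}_\alpha\le C$, which proves Eq.~\eqref{expmom}.

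We next prove Eq.~\eqref{tail} at a fixed point $\vy$. Moving all arguments in Eq.~\eqref{Z} to lattice points gives $Z(\vy)\le1+C\max_\vx T_\vx$, where $\vx$ now runs over the lattice and
\[
T_\vx=\sum_{\vx'}\omega_{\vx\vx'}N_{\vx'},\qquad
\omega_{\vx\vx'}=\frac{m_\vx}{R(\vx'-\vx)R(\vx'-\vy)^{5/2}},\qquad m_\vx=R(\vx-\vy)^{1/2}.
\]
Since $R(\vx-\vy)\le2R(\vx'-\vx)R(\vx'-\vy)$, we have $\omega_{\vx\vx'}\le2/m_\vx$.

We also have $\sum_{\vx'}\omega_{\vx\vx'}\le C$. To see this, divide the lattice into the balls of radius $|\vx-\vy|/2$ around $\vx$ and $\vy$, and the rest. Each of the three parts contributes at most $C/m_\vx$ to $\sum_{\vx'}R(\vx'-\vx)^{-1}R(\vx'-\vy)^{-5/2}$.

Equation~\eqref{expmom} with $\psi_{\vx'}=m_\vx\omega_{\vx\vx'}/2$ now gives
\[
{\rm Prob}\{T_\vx>\Lambda\}\le e^{-m_\vx(\Lambda-C)/2}.
\]
Because $m_\vx\ge1$ and $\sum_\vx e^{-m_\vx}\le C$, summation over $\vx$ proves Eq.~\eqref{tail} for $\vo=0$.

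For $\vo=\vr_1$ we use the permutation symmetry of the points:
\[
{\rm Prob}\{Z(\vr_1+\vx)>\Lambda\}\le\frac1N\sum_{\vx'}\av{N_{\vx'}{\bf 1}\{Z(\vx'+\vx)>\Lambda/C\}}\le Ce^{-\Lambda/C}.
\]
The last step follows from the Schwarz inequality and the case already proved.

\section{Derivation of the weighted identities}\label{aId}

Differentiation of $(\lambda+H)u=A$ gives the Helffer-Sj\"ostrand equation~\cite{hs}
\begin{equation}
(\lambda+H)w_a+\sum_bU_{ab}w_b=\partial_aA .
\end{equation}
We multiply it by $\theta_a^2w_a$, sum over $a$ and average. We then use the two relations
\begin{align*}
&\av{\theta_a^2w_aHw_a}=\av{\nabla(\theta_a^2w_a)\cdot\nabla w_a}=\av{|\nabla\xi_a|^2-w_a^2|\nabla\theta_a|^2},\\
&\sum_{a,b}\theta_a^2U_{ab}w_aw_b=\sum_{a,b}U_{ab}\xi_a\xi_b+\frac12\sum_{a,b}(\theta_a-\theta_b)^2U_{ab}w_aw_b .
\end{align*}
This gives Eq.~\eqref{id1}.

The adjoint $\partial_a^*=-\partial_a+\partial_aU$ satisfies $[\partial_b,\partial_a^*]=U_{ab}$. Two integrations by parts give Bochner's formula
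\begin{equation}
\|\nabla^*\xi\|^2=\sum_{a,b}\av{\partial_a\xi_b\,\partial_b\xi_a+U_{ab}\xi_a\xi_b}.
\end{equation}
It extends from smooth to Lipschitz $\xi$ by approximation in $H^1$. Eliminating $\sum\av{U_{ab}\xi_a\xi_b}$ between this formula and Eq.~\eqref{id1} gives Eq.~\eqref{id2}.

\section{Optimality of the exponents}\label{aGas}

Let $c=0$, $0<k\le1$ and $t\le\ell^2$. For both observables below, $\bar G_\DK(s)=1/[2(1+k^2s)]$. Hence $\tau_\DK$ is proportional to $k^{-2}$ and diverges as $k\to0$.

First take $A=\cos\vk\cdot\vr_1$, for which $[A]\le2$. Equations~\eqref{hardy} and \eqref{tail} with $\vy=\vr_1$ give $\|\cA A\|_-^2\le K'k^2/2$, where $K'=C(\kappa+1)$. We use $h=A/(z+K'k^2)$ in Eq.~\eqref{var} and find
\begin{equation}
\bar G_\FNH(t)\ge\frac1{2(1+K'k^2t)}=\bar G_\DK(K't).
\end{equation}
Thus $\tau_\FNH\ge\tau_\DK/K'$, and the upper bound is optimal up to the logarithm.

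Next take $A=N^{-1/2}\sum_i\cos\vk\cdot\vr_i$. Let ${\bm\phi}(\vr)=-N^{-1/2}k^{-2}\vk\sin\vk\cdot\vr$ and $\Psi=\sum_i{\bm\phi}(\vr_i)\cdot{\bm v}_i$. Then
\[
A+\cA\Psi=\sum_i\nabla{\bm\phi}(\vr_i):({\bm v}_i{\bm v}_i-1).
\]
The argument leading to Eq.~\eqref{Q1}, with Eqs.~\eqref{hardy} and \eqref{tail}, gives $\|A+\cA\Psi\|_-^2\le C(\kappa+1)$. The choice ${\bm V}=e^{k^2/2}{\bm\phi}$ in Eq.~\eqref{Gamma} gives $\|\Psi\|_+^2\le z/(2k^2)+C(\mu_0+\zeta_0)$. Therefore
\begin{equation}
\bar G_\FNH(t)\le\frac1{2k^2t^2}+\frac{C(1+\kappa+\mu_0+\zeta_0)}{t}.
\end{equation}
Sound propagation thus makes $\tau_\FNH$ of order $k^{-1}\propto\tau_\DK^{1/2}$, and the square root in the lower bound is attained.

\end{document}
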